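\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cp}{\CC_+}
\newcommand{\Cpc}{\overline{\CC}_+}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Wp}{\mathfrak{W}}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\eop}{\hfill$\Box$}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large A short proof of the Hausdorff-Young inequality
for the Laplace transform with well-projected weights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\vspace{3ex}
\centerline{\bf Abstract}

\noindent
Merzon and Sadov proved that the Laplace transform maps $L^p(0,\infty)$,
$1\leq p\leq 2$, into $L^{p'}(d\mu)$ when $\mu$ is a well-projected measure
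in a sector of the right half-plane, and they bounded its norm in terms of
the projection constants. We deduce their theorem, with a smaller constant,
from the Hausdorff-Young inequality for the Fourier transform by applying
Poisson's formula once, with an exponential factor due to P.~Jones.
Maximal functions, singular integrals, duality and Carleson's embedding
theorem are not used.

\bigskip\noindent
{\bf Keywords}: Laplace transform, Hausdorff-Young inequality,
well-projected measure, Carleson measure, Poisson's formula.
\end{quote}

\section{Introduction}

For $f\in L^p(\RR_+)$, $1\leq p\leq 2$, the formula
$$
 \Lt f(z)=\int_0^\infty f(t)e^{-zt}\,dt
$$
defines an analytic function in $\Cp=\{z:\Re z>0\}$. On the imaginary axis
$\Lt f$ is understood as the Fourier transform of $f$. The classical
Hausdorff-Young inequality \cite[Th.~1.2.1]{BL} states that
\begin{equation}\label{HY}
 \int_{\RR}|\Lt f(i\tau)|^{p'}\,d\tau\leq 2\pi\,\|f\|_p^{p'},
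 \qquad 1<p\leq 2,\quad \frac1p+\frac1{p'}=1.
\end{equation}
The main result of Merzon and Sadov, their Master Theorem \cite[Th.~6]{MS},
replaces $d\tau$ by a well-projected measure, such as the arclength on a
convex curve. This note gives a short proof of that theorem.

\smallskip
Let us first recall the earlier proofs. The one in \cite{MS} represents
$\Lt f$ by Cauchy integrals over two rays. The values on the rays are
controlled by a spectral decomposition. The Cauchy integrals are controlled
by the Hardy-Littlewood maximal theorem, the Marcinkiewicz theorem and the
boundedness of the Hilbert transform.

Sadov \cite{S} then noticed that the qualitative statement follows from
\eqref{HY} and Carleson's embedding theorem \cite[Th.~II.3.9]{G}. This moves
the difficulty into Carleson's theorem, which he proved with a numerical
constant by a Calder\'on-Zygmund decomposition and two interpolation theorems.
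Shorter proofs of Carleson's theorem can be substituted. The proof by the
Vinogradov-Senichkin test \cite[Lecture~VII]{N} passes to an adjoint
operator, iterates a positive kernel, and bounds the resulting norm in terms
of itself. Petermichl, Treil and Wick \cite{PTW} construct a bounded
subharmonic potential, prove an embedding for an auxiliary measure by Green's
formula, and then return to the given measure. Both are $L^2$ arguments, so
other exponents require a further factorization or interpolation.

\smallskip
The proof in Sect.~\ref{sec:main} needs none of these steps. We bound
$|\Lt f(z)|^{p'}$ at each point by Poisson's formula and integrate with
respect to $\mu$. Done naively, this fails, because the $\mu$-integral of the
Poisson kernel is infinite already for the length on the positive real axis.
We therefore insert an analytic factor that depends on $\Re z$. Its modulus
at $z$ is at least $1/e$, and with it the offending integral is at most
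$\int_0^\infty e^{-r}\,dr$. Sect.~\ref{sec:app} records three consequences.

The factor, and the idea of both estimates for it, belong to Jones \cite{J},
who used it to construct bounded solutions of the $\bar\partial$-equation and
of interpolation problems; see also Vinogradov, Gorin and Khrushchev
\cite{VGK}. The reduction to \eqref{HY} is that of \cite{S}. Our contribution
is the observation that Jones's factor, placed in Poisson's formula, gives
the required inequality directly and for all exponents at once. We have not
seen this argument in print.

\subsection*{Notation and conventions}

\noindent{\em Measures}\\
Measures are nonnegative and Borel. A measure on the closed half-plane $\Cpc$
may charge the imaginary axis. The Lebesgue measure of $E\subset\RR$ is $|E|$.

\medskip\noindent{\em Poisson's formula}\\
Let $\cA$ be the algebra of bounded continuous functions on $\Cpc$ that are
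analytic in $\Cp$. Put
$$
 P(z,w)=P(w,z)=\frac1\pi\,\Re\frac{1}{z+\bar w}
 =\frac1\pi\,\frac{\Re z+\Re w}{|z+\bar w|^2}.
$$
For $G\in\cA$ and $z\in\Cp$ we have
\begin{equation}\label{Poisson}
 G(z)=\int_\RR G(i\tau)\,P(z,i\tau)\,d\tau .
\end{equation}
(Integrate $G(\zeta)\big((\zeta-z)^{-1}-(\zeta+\bar z)^{-1}\big)
=O(|\zeta|^{-2})$ around a large half-disc.) In particular,
$P(z,i\tau)\,d\tau$ is a probability measure. Apart from basic integration
theory, \eqref{HY} and \eqref{Poisson} are all that the proof uses.

\section{The Hausdorff-Young inequality for well-projected measures}
\label{sec:main}

\subsection{Definitions and statement}

The following classes were introduced in \cite{MS}.

\begin{defn}
Let $\xi+i\eta=e^{-i\alpha}z$ be rotated coordinates in $\CC$. A measure
$\mu$ belongs to $\Wp_\alpha(k,k')$ if
\begin{equation}\label{wp}
 \mu(A)\leq k\,|A_\xi|+k'\,|A_\eta|
\end{equation}
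for every Borel set $A$, where $A_\xi$ and $A_\eta$ are the projections of
$A$ on the two axes. For $-\pi/2\leq\alpha<\beta\leq\pi/2$, the class
$\Wp_{\alpha,\beta}(k,k',l,l')$ consists of the measures in
$\Wp_\alpha(k,k')\cap\Wp_\beta(l,l')$ supported in the closed sector
$\alpha\leq\arg z\leq\beta$.
\end{defn}

\begin{thm}\label{main}
Let $1\leq p\leq 2$.

\noindent
(a) Suppose that a measure $\mu$ on $\Cpc$ satisfies
\begin{equation}\label{disc}
 \mu\{w:\,|w-iy|\leq r\}\leq Mr\qquad (y\in\RR,\ r>0).
\end{equation}
Then for every $f\in L^p(\RR_+)$
\begin{equation}\label{est}
 \|\Lt f\|_{L^{p'}(d\mu)}\leq(2\pi eM)^{1/p'}\,\|f\|_p .
\end{equation}
(b) If $\mu\in\Wp_{\alpha,\beta}(k,k',l,l')$ and $m=\min(k+k',\,l+l')$, then
\begin{equation}\label{master}
\begin{split}
 \|\Lt\|_{L^p(\RR_+)\to L^{p'}(d\mu)}&\leq(4\pi e\,m)^{1/p'}\\
 &\leq(8\pi)^{1/p'}\left(\sqrt{6k+k'}+\sqrt{6l+l'}\right)^{2/p'}.
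\end{split}
\end{equation}
\end{thm}

Part (b), with the last bound in \eqref{master}, is the Master Theorem of
\cite{MS}.

\subsection{Poisson's formula with Jones's factor: proof of
Theorem~\ref{main}}

We shall use one elementary inequality twice. Let $\nu$ be a measure,
$h\geq0$ a measurable function, and $\psi$ a $C^1$ function on $[0,\infty)$
decreasing to $0$. Then
\begin{equation}\label{layer}
 \nu\{h\leq r\}\leq r\ \text{ for all } r>0
 \quad\Longrightarrow\quad
 \int\psi(h)\,d\nu\leq\int_0^\infty\psi(r)\,dr .
\end{equation}
Indeed, by Tonelli's theorem the two integrals are equal to
$\int_0^\infty|\psi'(r)|\,\nu\{h\leq r\}\,dr$ and
$\int_0^\infty|\psi'(r)|\,r\,dr$, respectively.

The next lemma is a form of Carleson's inequality.

\begin{lem}\label{key}
Let $\mu$ satisfy \eqref{disc} with $M=1$. For $F\in\cA$ and
$1\leq q<\infty$,
\begin{equation}\label{emb}
 \int|F|^q\,d\mu\leq e\int_\RR|F(i\tau)|^q\,d\tau .
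\end{equation}
\end{lem}

\pf
Assume first that $\mu$ has compact support in $\Cp$. For $x>0$ the function
$$
 \Phi_x(\zeta)=\frac1\pi\int_{\Re w\leq x}\frac{d\mu(w)}{\zeta+\bar w}
$$
belongs to $\cA$, and its real part is
$$
 H_x(\zeta)=\int_{\Re w\leq x}P(\zeta,w)\,d\mu(w).
$$
Given $z=x+iy\in\Cp$, apply \eqref{Poisson} to $G=Fe^{-\Phi_x/q}$.
H\"older's inequality gives
\begin{equation}\label{point}
 |F(z)|^q\,e^{-H_x(z)}\leq
 \int_\RR|F(i\tau)|^q\,e^{-H_x(i\tau)}\,P(z,i\tau)\,d\tau .
\end{equation}

\underline{The left-hand side}.
If $0\leq\Re w\leq x$, then $\Re z+\Re w\leq 2x$ and
$|z+\bar w|^2\geq x^2+|w-iy|^2$. By \eqref{disc}, we may use \eqref{layer}
with $\nu=\mu$ and $h(w)=|w-iy|$. Hence
\begin{equation}\label{left}
 H_x(z)\leq\frac2\pi\int\frac{x\,d\mu(w)}{x^2+|w-iy|^2}
 \leq\frac2\pi\int_0^\infty\frac{x\,dr}{x^2+r^2}=1 .
\end{equation}

\underline{The right-hand side}.
Fix $\tau$ and put
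$$
 d\nu(w)=P(w,i\tau)\,d\mu(w),\qquad
 h(z)=H_{\Re z}(i\tau)=\nu\{w:\,\Re w\leq\Re z\}.
$$
The set $\{h\leq r\}$, if nonempty, is the union of a nondecreasing sequence
of strips $\{0<\Re z\leq x_n\}$, each of $\nu$-measure at most $r$.
So $\nu\{h\leq r\}\leq r$, and \eqref{layer} gives
\begin{equation}\label{right}
 \int e^{-H_{\Re z}(i\tau)}\,P(z,i\tau)\,d\mu(z)=\int e^{-h}\,d\nu
 \leq\int_0^\infty e^{-r}\,dr=1 .
\end{equation}
Integrate \eqref{point} with respect to $d\mu(z)$. By \eqref{left},
\eqref{right} and Tonelli's theorem we obtain \eqref{emb}.

\smallskip
For a general $\mu$, restrict it to $\{|z|\leq n\}$ and shift it to the right
by $1/n$. The shift increases the distance to every point $iy$, so
\eqref{disc} is preserved. Thus $\int_{|z|\leq n}|F(z+1/n)|^q\,d\mu(z)$ is
at most the right-hand side of \eqref{emb}. Let $n\to\infty$ and apply
Fatou's lemma.
\eop

\bigskip\noindent
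{\it Proof of Theorem~\ref{main}}.
(a) The case $M=0$ is trivial. So is the case $p=1$, since
$|\Lt f|\leq\|f\|_1$. Let $p>1$. Dividing $\mu$ by $M$, we may assume $M=1$.
If $f\in L^1\cap L^p$, then $\Lt f\in\cA$, and \eqref{est} follows from
Lemma~\ref{key} with $q=p'$ and \eqref{HY}.

For any $f\in L^p$ put $f_n=f\chi_{(0,n)}$. Then $\Lt f_n\to\Lt f$
everywhere in $\Cp$. By \eqref{HY}, a subsequence also converges to $\Lt f$
almost everywhere on the imaginary axis, where $\mu$ is absolutely continuous
by \eqref{disc}. Fatou's lemma gives \eqref{est} for $f$.

\smallskip
(b) Every projection of a disc of radius $r$ has length $2r$. Hence
\eqref{wp} implies \eqref{disc} with $M=2m$, and (a) gives the first bound in
\eqref{master}. The second holds because
$$
 4\pi e\,m\leq 32\pi m\leq 8\pi\left(\sqrt{6k+k'}+\sqrt{6l+l'}\right)^2 .
$$
\eop

\medskip\noindent
{\bf Remark 1}. Condition \eqref{disc} is Carleson's condition written with
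half-discs. As a qualitative statement, part (a) is thus contained in
\cite[Th.~1]{S}, where the condition is also shown to be necessary for $p>1$.

\medskip\noindent
{\bf Remark 2}. The first bound in \eqref{master} improves that of \cite{MS}
by a factor of at least $(8/e)^{1/p'}$. We do not claim that it is optimal.
The constant in \eqref{emb} can also be reached from the reproducing kernel
estimate of \cite{PTW}, combined with the second inequality in \eqref{left}.

\section{Applications}
\label{sec:app}

The following three inequalities were originally obtained by separate
arguments. The first is \cite[Th.~10]{MS}, with $4\pi e$ in place of
$192\pi$. The second was proposed in \cite[\S~4.3]{MS} and proved, with an
unspecified constant, in \cite[Th.~4]{S2}. The third is the vertical comb
estimate \cite[Th.~12]{MS}, which the Master Theorem does not cover.

\begin{thm}
For $1<p\leq2$, $f\in L^p(\RR_+)$ and $b>0$,
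\begin{align}
 \int_\RR\,\sup_{x>0}|\Lt f(x+iv)|^{p'}\,dv
   &\leq 4\pi e\,\|f\|_p^{p'},\label{PW}\\
 \int_0^\infty\sup_{|\theta|<\pi/2}|\Lt f(\rho e^{i\theta})|^{p'}\,d\rho
   &\leq 4\pi e\,\|f\|_p^{p'},\label{ang}\\
 \sum_{n=-\infty}^{\infty}\int_0^b|\Lt f(x+in)|^{p'}\,dx
   &\leq 2\pi e\,(2b+1)\,\|f\|_p^{p'}.\label{comb}
\end{align}
\end{thm}

\pf
By continuity and monotone convergence, it suffices to take the suprema over
finite sets of values of $x$ or $\theta$. They are then attained at
measurable functions $x(v)$ and $\theta(\rho)$. Let $\mu$ be the image of
Lebesgue measure under $v\mapsto x(v)+iv$ or
$\rho\mapsto\rho e^{i\theta(\rho)}$. If the image point lies within distance
$r$ of $iy$, then $|v-y|\leq r$ or $\big|\rho-|y|\big|\leq r$, respectively.
So \eqref{disc} holds with $M=2$, and Theorem~\ref{main}(a) gives \eqref{PW}
and \eqref{ang}.

For \eqref{comb}, let $\mu$ be the length on the segments $[in,\,in+b]$.
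A disc of radius $r$ centered on the imaginary axis meets at most $2r+1$ of
them, each in a set of length at most $\min(r,b)$. Since
$(2r+1)\min(r,b)\leq(2b+1)r$, we may take $M=2b+1$.
\eop

\end{document}
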